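\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\ta}{\tilde{\boldsymbol{a}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sd}{\operatorname{sd}}

\title{Internal variables with guaranteed accuracy away from equilibrium: an Onsager closure of Langevin dynamics whose size is independent of the number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Models with internal variables replace the loading history of a material by a finite list of state variables. Thermodynamically consistent models of this kind can now be learned from particle data or derived from an ansatz for the microscopic distribution. Neither route establishes that a prescribed accuracy can be reached, or how many variables it takes. We answer both questions for overdamped Langevin dynamics driven from equilibrium over a finite time interval. The construction has two ingredients: (i) a maximum entropy closure with one additional internal variable, which tracks the $\chi^2$ divergence from the initial state; and (ii) observables generated from the loading forces by resolvents of the equilibrium generator. The model obeys Onsager's variational principle exactly. We prove that it reproduces the joint distribution of all particles, the external force, the free energy and the entropy produced to order $\epsilon$, uniformly over protocols of bounded amplitude and rate. For a system pulled by an optical trap, $O(\epsilon^{-\gamma})$ internal variables suffice for every $\gamma>0$, with a constant that depends on neither the number of particles nor their interactions. For the phase-transforming chain studied numerically by Qiu, Huang and Reina, every $\gamma>2$ is attained, at any temperature and uniformly in the chain length. We also show that no finite set of continuous internal variables describes this chain exactly.
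\end{abstract}

\noindent\textbf{Keywords:} non-equilibrium thermodynamics, internal variables, Onsager's variational principle, maximum entropy closure, error estimates, Langevin dynamics

\section{Introduction}

The response of an inelastic material depends on how it has been loaded. Thermodynamics with internal variables \cite{coleman} postulates that this dependence can be stored in finitely many quantities, whose evolution follows from a free energy and a dissipation potential. For a system of particles, however, the exact state is a probability density on a space of very high dimension. A statistical foundation for the postulate must explain why few variables can stand in for this density, for all loading protocols at once and without losing the second law.

One line of work learns the variables from data. The IB-VONNs framework of Qiu, Huang and Reina \cite{qiu}, which is the starting point of this paper, trains an encoder built on ensemble averages, a decoder for the microscopic distribution, and a dynamics of Onsager type. For a chain of ten bistable springs, it gives good predictions of the force and of the single-spring marginals on the protocols tested. The evidence is empirical, and the authors point out that no first-principles macroscopic description is available for this chain in the multimodal regime. Later work has enlarged the class of learnable dissipative structures \cite{votruba,gruber} and addressed the identifiability of internal variables \cite{raj}. In the last of these, the number of variables is still selected by comparing trained models.

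A second line derives the equations from an ansatz for the density. Maximum entropy, or quasi-equilibrium, closures inherit the gradient structure of the Fokker--Planck equation \cite{karlin}, and preserve the entropy production even for nonlinear macroscopic variables \cite{gorban}. Stochastic Thermodynamics with Internal Variables treats the bistable chain with Gaussian densities \cite{stiv,stiv2}. It has since been extended to general families while keeping a gradient flow, with convergence demonstrated numerically \cite{stiv3}. Projections onto exponential families are studied in \cite{brigo}, and error bounds for parametric gradient flows in terms of the projection residual are given in \cite{liu}. To our knowledge, none of these works bounds the number of variables needed for a given accuracy.

Such bounds belong to model reduction. The Hankel singular values of linear parabolic control systems decay faster than any power \cite{opmeer}. A driven Fokker--Planck equation is instead bilinear in the density and the load. For bilinear systems there are reduction algorithms \cite{benner}, low-rank approximation results for the associated matrix equations \cite{jarlebring}, and estimates of the Kolmogorov width of the reachable set by that of the controls \cite{zuyev}. These linear reductions do not guarantee a positive density or an Onsager structure with the physical free energy.

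Here we obtain thermodynamic structure and guaranteed accuracy in the same model. The first step is to add a single scalar to the maximum entropy closure. This makes the error of the nonlinear closure no larger, up to a constant, than the residual of the best \emph{linear} approximation by the same observables. The second step is to construct observables for which this residual decays at a rate independent of the dimension. No convexity, separation of time scales or proximity to equilibrium is assumed. The results are analytical, and no simulations are reported.

Section~\ref{sec:method} presents the model and the main theorem. Sections~\ref{sec:ex1} and~\ref{sec:ex2} apply it to a general system in an optical trap and to the chain of \cite{qiu}. Section~\ref{sec:concl} discusses its limitations. The proofs are completed in the appendices.

\section{Methodology}\label{sec:method}

\subsection{Microscopic description}

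We choose units in which $k_BT$, the viscosity and the duration of the process equal one. The microstate $x\in\mathbb R^d$ obeys
\begin{equation}
\dot x=-\nabla U(x,\lambda(t))+\sqrt2\,\dot\xi,\qquad U(x,\lambda)=U_0(x)+W_\lambda(x),\qquad W_0=0,
\end{equation}
where $\xi$ is a Brownian motion. The initial law is $d\pi=e^{-U_0}dx$, normalized by adding a constant to $U_0$. For $R\ge1$, the set $\cP_R$ of admissible protocols consists of all Lipschitz functions $\lambda:[0,1]\to[-1,1]$ with $\lambda(0)=0$ and $|\dot\lambda|\le R$. The loading force is $b_\lambda=-\nabla W_\lambda$, and $W'_\lambda=\partial_\lambda W_\lambda$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi)$, and $\sd$ for the standard deviation under $\pi$. The space $H^1=H^1(\pi)$ has norm $\|g\|_1^2=\|g\|^2+\|\nabla g\|^2$, and its dual has norm $\|\cdot\|_{-1}$. In order to allow discontinuous forces, we measure vector fields by
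\[
\|c\|_\times=\sup_{0\ne g\in H^1}\frac{\|cg\|}{(\|g\|\,\|g\|_1)^{1/2}}\le\sup_x|c(x)|.
\]
The following assumptions hold throughout, with constants $K\ge3$ and $\gamma_0\ge0$.
\begin{itemize}
\item[(A1)] $U_0$ is locally Lipschitz, and $\int e^{k|x|}d\pi<\infty$ for all $k$. The map $\lambda\mapsto W_\lambda$ is $C^1$ into $L^2(\pi)$, and $|W'_\lambda(x)|/(1+|x|)$ is bounded.
\item[(A2)] $|b_\lambda|\le K$ and $\|b_\lambda-b_{\lambda'}\|_\times\le K|\lambda-\lambda'|^{1/2}$.
\item[(A3)] For each integer $l\ge0$ there is a Borel map $\lambda\mapsto b^l_\lambda$ into a space of bounded vector fields of dimension at most $K2^{\gamma_0l}$, such that $\|b_\lambda-b_\lambda^l\|_\times\le K2^{-l}$.
\end{itemize}
Rounding $\lambda$ to a grid of spacing $4^{-l}$ shows that (A2) already implies (A3) with $\gamma_0=2$. Simpler loading devices have smaller $\gamma_0$.

Let $p(x,t)=u(x,t)e^{-U_0(x)}$ be the true density. The Fokker--Planck equation reads
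\begin{equation}\label{eq:FP}
\langle\dot u,g\rangle+\cE_\lambda(u,g)=0\quad\text{for all }g\in H^1,\qquad \cE_\lambda(u,g)=(\nabla u-b_\lambda u,\nabla g),\qquad u(0)=1.
\end{equation}
We work with its unique solution in $L^2(0,1;H^1)\cap H^1(0,1;H^{-1})$ \cite{lions}, which is non-negative and has unit mass. Taking $g=u$ gives $\|u(t)\|\le e^{K^2/4}$. The non-equilibrium free energy, the external force and the entropy produced are
\begin{equation}
\cF_\lambda(u)=\int(u\log u+W_\lambda u)\,d\pi,\qquad F_{ex}=(W'_\lambda,u),\qquad \Sigma(t)=\int_0^tF_{ex}\dot\lambda\,dt'-\cF_{\lambda(t)}(u(t)).
\end{equation}
The size of the force fluctuations is denoted by $\sigma_F=\max_\lambda\sd(W'_\lambda)$.

In this section and in Appendices~\ref{app:A}--\ref{app:C}, $C$ denotes constants that depend only on $K$, $\gamma_0$ and the exponent $\gamma$ introduced below. Constants hidden in $O(\cdot)$ may depend on the system and on the other fixed parameters, but not on $t$, the protocol or the regularization parameter $\mu$.

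\subsection{Internal variables and free energy}

According to \cite{qiu}, the state variables should evolve without memory, be simple, and determine the relevant features of the microscopic distribution. The internal variables should also be measurable as $\rho(\langle\bh(x)\rangle)$, where $\langle\cdot\rangle$ is the ensemble average.

By \emph{observables} we mean bounded Lipschitz functions $\bh=(h_1,\dots,h_m)$ that have zero mean and are orthonormal in $L^2(\pi)$. We use $m+1$ internal variables $\bal=(\ba,s)$. The vector $\ba$ tracks $\langle\bh\rangle=(\bh,u)$. The scalar $s$ tracks $Q(u)=\frac12\|u-1\|^2$, which is half the $\chi^2$ divergence from the initial state. Their measured values are defined by the encoder
\begin{equation}
\bal^*=\rho(\langle\bh\rangle),\qquad\rho(\ba)=\big(\ba,\tfrac12|\ba|^2\big).
\end{equation}

Let $\mathcal D=\{v\in L^2(\pi):v\ge0,\ (v,1)=1\}$ and $0<\mu\le1$. The macroscopic free energy is
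\begin{equation}\label{eq:f}
f(\lambda,\bal)=\min_{v\in\mathcal D}\Big\{\cF_\lambda(v)+\frac1{2\mu^2}\Big(|\ba-(\bh,v)|^2+(Q(v)-s)_+^2\Big)\Big\}.
\end{equation}
The minimizer $v$ defines the decoder $q(x|\lambda,\bal)=v(x)e^{-U_0(x)}$. The use of a penalty in place of exact moment constraints is taken from \cite{alldredge}, and makes $f$ finite for all $\bal$. The minimizer satisfies
\begin{equation}\label{eq:EL}
\log v+\kappa v=c+\bth\cdot\bh-W_\lambda,\qquad \mu^2\bth=\ba-(\bh,v),\qquad\mu^2\kappa=(Q(v)-s)_+,
\end{equation}
where $c$ normalizes the mass. When $\kappa=0$ this is the usual generalized canonical distribution.

\subsection{Evolution equations}

Set $g_i=h_i$ for $i\le m$ and $g_{m+1}=v$. The mobility and the dissipation potential are
\begin{equation}
M_{ij}(\lambda,\bal)=\int v\,\nabla g_i\cdot\nabla g_j\,d\pi+\mu\delta_{ij},\qquad\psi=\tfrac12\dot\bal\cdot\bM^{-1}\dot\bal .
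\end{equation}
The matrix $\bM$ is symmetric and positive definite. Thus $\psi$ is convex in $\dot\bal$ and vanishes, together with its gradient, at $\dot\bal=0$. These are the conditions imposed in \cite{qiu}. Onsager's principle identifies the predicted force as $\partial_\lambda f$ and gives the Markovian evolution
\begin{equation}\label{eq:model}
\dot\bal=-\bM(\lambda,\bal)\,\partial_{\bal}f(\lambda,\bal),\qquad\bal(0)=0 .
\end{equation}

\begin{proposition}\label{prop:structure}
For any observables and any $\mu\in(0,1]$, the following hold.
\begin{itemize}
\item[(i)] The minimizer in \eqref{eq:f} is unique and positive, lies in $H^1$, and satisfies \eqref{eq:EL}. The function $f$ is $C^1$ and convex in $\bal$, with $\partial_{\bal}f=(\bth,-\kappa)$ and $\partial_\lambda f=(W'_\lambda,v)$.
\item[(ii)] $f\ge f_{eq}(\lambda)=-\log\int e^{-W_\lambda}d\pi$. At any rest point of \eqref{eq:model}, $f=f_{eq}$ and $q$ is the Boltzmann density.
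\item[(iii)] For each protocol in $\cP_R$, Eq.~\eqref{eq:model} has a unique solution on $[0,1]$. It obeys the second law, $\dot\lambda\,\partial_\lambda f-\dot f=2\psi\ge0$, and
\begin{equation}\label{eq:apriori}
|\partial_\lambda f|+\mu^2|\partial_{\bal}f|^2+\mu\int_0^1|\partial_{\bal}f|^2dt=O(1).
\end{equation}
\end{itemize}
\end{proposition}

The proof is in Appendix~\ref{app:A}. By \eqref{eq:EL}, $v\nabla(\bth\cdot\bh-\kappa v)=\nabla v-b_\lambda v$. Hence \eqref{eq:model} is equivalent to
\begin{equation}\label{eq:moments}
\dot\ba=-\cE_\lambda(v,\bh)-\mu\bth,\qquad\dot s=-\cE_\lambda(v,v)+\mu\kappa .
\end{equation}
Apart from the terms in $\mu$, these are the exact rates of change of $(\bh,u)$ and $Q(u)$, evaluated on the decoded density.

\subsection{Accuracy and number of internal variables}

A \emph{trial curve} is a function $\tilde u(t)=1+\ta(t)\cdot\bh$ with $\ta\in H^1(0,1;\mathbb R^m)$ and $\ta(0)=0$. It need not be positive or obey any evolution law. Its \emph{residual} is $(\int_0^1\|r\|_{-1}^2dt)^{1/2}$, where
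\begin{equation}\label{eq:res}
\langle r,g\rangle=(\dot{\tilde u},g)+\cE_\lambda(\tilde u,g).
\end{equation}

This explains the role of $s$. To estimate $\|v-\tilde u\|^2$, one needs the rates of change of $(v,\tilde u)$ and of $\|v\|^2$. The moment equations give the first, and the equation for $s$ supplies the second. The argument is of relative energy type \cite{dafermos}, and carrying a functional as an extra unknown is familiar from auxiliary variable schemes \cite{shen}. Here the extra unknown constrains the decoder, so that the energy identities for $\cF_\lambda$ and for $Q$ are available together.

From now on, $v(t)$ is the minimizer in \eqref{eq:f} for the predicted state $(\lambda(t),\bal(t))$, and $v^*(t)$ is the minimizer for the measured state $(\lambda(t),\bal^*(t))$.

\begin{proposition}\label{prop:error}
Let $0<\Delta\le\frac12$ and $N<\infty$. There is $\mu_0>0$, depending only on the system, $R$, $\Delta$ and $N$, with the following property. Suppose that $\mu\le\mu_0$, and that a protocol in $\cP_R$ admits a trial curve with residual at most $\Delta$ and $\|\dot\ta\|_{L^2(0,1)}\le N$. Then, for all $t\in[0,1]$,
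\[
\|v-u\|+\|v^*-u\|+|\bal-\bal^*|\le C\Delta,\qquad|f-\cF_\lambda(u)|\le C\big(\sigma_F+\log(1/\Delta)\big)\Delta .
\]
\end{proposition}

This estimate, proved in Appendix~\ref{app:B}, applies to any observables, including the orthonormalized features of a trained encoder. The next result shows that good observables always exist.

\begin{proposition}\label{prop:width}
Let $\gamma>\gamma_0$, $R\ge1$ and $0<\Delta\le\frac12$. There are $m\le C\Delta^{-\gamma}\log^2(2R)$ observables and a number $N$ such that every protocol in $\cP_R$ admits a trial curve with residual at most $\Delta$ and $\|\dot\ta\|_{L^2(0,1)}\le N$.
\end{proposition}

The construction is given in Appendix~\ref{app:C}. It alternates multiplication by the loading forces with resolvents of the equilibrium generator, and keeps the products whose explicit weight exceeds a threshold. Together, the three propositions give the main result.

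\begin{theorem}\label{thm:main}
Assume (A1)--(A3), and let $\gamma>\gamma_0$, $R\ge1$ and $0<\epsilon<1$. There are
\begin{equation}\label{eq:count}
m\le C(K,\gamma_0,\gamma)\,\epsilon^{-\gamma}\log^2(2R)
\end{equation}
observables such that, for all sufficiently small $\mu$, the Onsager model \eqref{eq:f}--\eqref{eq:model} satisfies the following bounds for every protocol in $\cP_R$ and every $t\in[0,1]$:
\begin{gather}
\|v-u\|\le\epsilon,\qquad\|v^*-u\|\le\epsilon,\qquad|\bal-\rho(\langle\bh\rangle)|\le\epsilon,\label{eq:main1}\\
|\partial_\lambda f-F_{ex}|\le\sigma_F\epsilon,\qquad|f-\cF_\lambda(u)|\le(1+\sigma_F)\epsilon,\qquad\Big|\int_0^t2\psi\,dt'-\Sigma\Big|\le(1+\sigma_F+R\sigma_F)\epsilon.\label{eq:main2}
\end{gather}
In particular, $\int|q-p|\,dx\le\epsilon$, and the average of every $g\in L^2(\pi)$ is predicted to within $\epsilon\sd(g)$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:width} with exponent $\gamma'=(\gamma_0+\gamma)/2$ and $\Delta=c_0\epsilon^{\gamma/\gamma'}$. This gives \eqref{eq:count}. For small $c_0=c_0(K,\gamma_0,\gamma)$, Proposition~\ref{prop:error} gives \eqref{eq:main1} and the bound on $f$. Since $u$ and $v$ have unit mass, $|(g,v-u)|\le\sd(g)\|v-u\|$. This proves the last assertion and the bound on the force. The bound on $\Sigma$ follows by integrating $2\psi=\dot\lambda\,\partial_\lambda f-\dot f$, with $f(0,0)=0$.
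\end{proof}

The dimension $d$ does not appear in \eqref{eq:count}, and the loading rate enters only through a logarithm.

\section{Example 1: a many-particle system in an optical trap}\label{sec:ex1}

The first example of \cite{qiu} is a single particle in a quadratic potential. We replace the particle by an arbitrary system with energy $U_{s}$, one coordinate of which is held in a moving trap:
\[
U(x,\lambda)=U_{s}(x)+\tfrac12k(x_d-\Lambda\lambda)^2 .
\]
Then $b_\lambda=k\Lambda\lambda\,e_d$ lies in a space of dimension one. Assumptions (A2) and (A3) hold with $b^l_\lambda=b_\lambda$, $\gamma_0=0$ and $K=\max(3,\sqrt2\,k\Lambda)$. The same is true of a prescribed traction, $W_\lambda=-F\lambda x_d$, with $F$ in place of $k\Lambda$.

\begin{corollary}
For trap or traction loading of any system satisfying (A1), Theorem~\ref{thm:main} holds for every $\gamma>0$. The constant in \eqref{eq:count} depends only on $\gamma$ and the force amplitude.
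\end{corollary}

The number of internal variables therefore grows more slowly than any power of $1/\epsilon$, whatever the number of particles, wells or relaxation times. In physical units, the constant depends on the single group $F^2t_f/(\eta k_BT)$, where $F$ is the force amplitude, $t_f$ the duration and $\eta$ the viscosity.

\section{Example 2: a chain of bistable springs}\label{sec:ex2}

\subsection{Model setup}

Consider $n\ge2$ springs with $x_0=0$ and a prescribed end displacement $x_n=\ell+\Lambda\lambda(t)$, $\Lambda>0$. Up to a constant, $U=\sum_{i=1}^nV(x_i-x_{i-1})$, and $d=n-1$. We use the potential of \cite{qiu}, with its cusp left unsmoothed:
\[
V(y)=\begin{cases}\frac12k_1y^2,&y\le y_c,\\ \frac12k_2(y-y_h)^2,&y>y_c,\end{cases}\qquad k_1y_c^2=k_2(y_h-y_c)^2,\quad 0<y_c<y_h .
\]
The spring force drops by $F_c=k_1y_c+k_2(y_h-y_c)$ at $y_c$. The temperature and the duration enter only through these non-dimensional parameters, whose values are unrestricted.

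\subsection{Macroscopic description}

Appendix~\ref{app:D1} verifies (A1) and (A2). It also bounds $K$, $\sigma_F$ and the standard deviation of each elongation in terms of $k_1$, $k_2$, $F_c$ and $\Lambda$ alone. This gives the following result.

\begin{corollary}
For this chain, Theorem~\ref{thm:main} holds for every $\gamma>2$ and at every positive temperature. The constants in \eqref{eq:count} and \eqref{eq:main2} are bounded independently of $n$ and $\ell$. The mean elongation and the phase probabilities of every spring are predicted with error $O(\epsilon)$, also uniformly in $n$ and $\ell$.
\end{corollary}

This is a first-principles macroscopic description of the chain that covers the multimodal regime. It controls the joint distribution of all springs, whereas the decoders of \cite{qiu} represent single-spring marginals.

The exponent $2$ comes from the cusp, which the rigid device moves through configuration space. Under trap or traction loading, Section~\ref{sec:ex1} applies to the same chain and gives every $\gamma>0$. If instead the wells are smoothed so that $V'',\dots,V^{(r+1)}$ are bounded, Taylor expansion in $\lambda$ on a grid of spacing $2^{-l/r}$ gives $\gamma_0=1/r$.

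\subsection{Non-existence of an exact closure}

One may ask whether a better encoder and decoder could remove the error altogether, as happens for a particle in a quadratic potential. For the chain this is impossible.

\begin{theorem}\label{thm:lower}
Fix the chain, $R\ge1$ and an integer $m\ge1$. There is $\epsilon_m>0$ with the following property. For every map $\lambda\mapsto\bal[\lambda]\in\mathbb R^m$ that is continuous on $\cP_R$ in the uniform norm, and every decoder $q$, some protocol in $\cP_R$ has
\[
\int\big|q(x|\lambda(1),\bal[\lambda])-p(x,1)\big|\,dx\ge\epsilon_m .
\]
\end{theorem}

The proof is in Appendix~\ref{app:D2}. The hypothesis of \cite{qiu}, that finitely many state variables determine the distribution, can therefore hold for this chain only as an approximation. Theorem~\ref{thm:main} shows that the approximation can be made arbitrarily good.

\section{Conclusions}\label{sec:concl}

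Driven overdamped Langevin systems admit internal variable models that are exactly of Onsager type and accurate to any prescribed tolerance. The variables are measurable from ensemble averages to that tolerance. Their number is bounded in terms of the loading and the tolerance, independently of the number of particles. For the bistable chain, this number must diverge as the tolerance tends to zero.

The result has several limitations. It concerns a finite time interval and one initial equilibrium state. The constants grow very rapidly with $K$, so \eqref{eq:count} is a scaling law and does not predict the small values of $m$ that work in practice. Computing the observables and evaluating $f$ and $\bM$ involve problems in $d$ dimensions, whose cost we have not bounded. The free energy is also not a sum of single-spring densities, as it is in \cite{qiu}. Spatially local versions and estimates uniform in time remain open. A natural numerical step would be to train the observables on the residual \eqref{eq:res}, since Proposition~\ref{prop:error} shows that this single loss controls the errors in the distribution, the dynamics and the energetics.

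\appendix

\section{Further details on the thermodynamic structure}\label{app:A}

We prove Proposition~\ref{prop:structure}. Let $C_1=\sup_\lambda\log\int e^{|W'_\lambda|-W_\lambda}d\pi$, which is finite by (A1). The Gibbs inequality $(G,v)\le\int v\log v\,d\pi+\log\int e^Gd\pi$ gives, for $v\in\mathcal D$,
\begin{equation}\label{eq:gibbs}
\cF_\lambda(v)\ge f_{eq}(\lambda),\qquad0\le(|W'_\lambda|,v)\le\cF_\lambda(v)+C_1 .
\end{equation}

\emph{The decoder.} The functional in \eqref{eq:f} is continuous, strictly convex and coercive on the closed convex set $\mathcal D\subset L^2(\pi)$. It therefore has a unique minimizer $v$. Define $\bth$ and $\kappa\ge0$ by the last two relations in \eqref{eq:EL}. The convex functional
\[
\mathcal L(v')=\cF_\lambda(v')-\bth\cdot(\bh,v')+\kappa Q(v')
\]
has the same one-sided directional derivatives at $v$ as the functional in \eqref{eq:f}. So $v$ also minimizes $\mathcal L$ on $\mathcal D$.

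For each $c$, the first relation in \eqref{eq:EL} has a unique pointwise solution $v_c$, and $0<v_c\le e^{c+\bth\cdot\bh-W_\lambda}$. By (A1), $v_c$ has finite moments of all orders. Its mass increases continuously from $0$ to $\infty$ with $c$, so exactly one $v_c$ lies in $\mathcal D$. The tangent inequalities for $v\log v$ and $Q$ show that this $v_c$ is the unique minimizer of $\mathcal L$. Hence $v=v_c$, and
\begin{equation}\label{eq:gradv}
\nabla v=\frac v{1+\kappa v}\big(\nabla(\bth\cdot\bh)+b_\lambda\big).
\end{equation}
In particular, $v\in H^1$ and $\bM$ is finite.

\emph{Regularity.} The function $f(\lambda,\cdot)$ is the Moreau envelope of the closed convex function
\[
\bal\mapsto\inf\{\cF_\lambda(v):v\in\mathcal D,\ (\bh,v)=\ba,\ Q(v)\le s\}.
\]
It is thus convex and differentiable, and its gradient $(\bth,-\kappa)$ is $\mu^{-2}$-Lipschitz \cite[\S31]{rockafellar}. Minimizers are locally bounded in $L^2(\pi)$, so $f$ is continuous in $\lambda$. Pointwise convergence of differentiable convex functions implies locally uniform convergence of their gradients \cite[Thm.~25.7]{rockafellar}. Hence $(\bth,\kappa)$ is jointly continuous in $(\lambda,\bal)$.

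For $(c,\bth,\kappa)$ in a bounded set with $\kappa\ge0$, the function $v_c$ and its first derivatives in these parameters are bounded by a fixed exponential of $1+|x|$. The mass has a positive derivative in $c$. By dominated convergence, the implicit function theorem and \eqref{eq:gradv}, the quantities $c$, $v\in L^2(\pi)$ and $\bM$ are continuous in $(\lambda,\bth,\kappa)$. They are also locally Lipschitz in $(\bth,\kappa)$, uniformly in $\lambda$.

If $v'$ is the minimizer at $(\lambda',\bal)$, then
\[
(W_{\lambda'}-W_\lambda,v')\le f(\lambda',\bal)-f(\lambda,\bal)\le(W_{\lambda'}-W_\lambda,v).
\]
So $\partial_\lambda f=(W'_\lambda,v)$, which is continuous. This proves (i). At a rest point, $\bth=0$ and $\kappa=0$, so (ii) follows from \eqref{eq:EL} and \eqref{eq:gibbs}.

\emph{Global existence.} The right side of \eqref{eq:model} is continuous in $t$ and locally Lipschitz in $\bal$, so there is a unique local solution. The chain rule gives $\dot f=\dot\lambda\,\partial_\lambda f-2\psi$, where $2\psi\ge\mu|\partial_{\bal}f|^2$. Moreover,
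\begin{equation}\label{eq:split}
f=\cF_\lambda(v)+\tfrac12\mu^2|\partial_{\bal}f|^2 .
\end{equation}
By \eqref{eq:gibbs}, $|\partial_\lambda f|+\frac12\mu^2|\partial_{\bal}f|^2\le f+C_1$. Since $f(0,0)=0$, Gronwall's inequality gives $f+C_1+\int_0^t2\psi\,dt'\le C_1e^R$. This is \eqref{eq:apriori}. For fixed $\mu$ it bounds $(\bth,\kappa)$, and hence $\bM$ and $\dot\bal$. The solution therefore extends to $[0,1]$. \qed

\section{Further details on the error estimate}\label{app:B}

We prove Proposition~\ref{prop:error}. Note that $|\ta|\le N$.

\emph{The predicted density.} Set $e=v-\tilde u$ and $E=s-\ta\cdot\ba+\frac12|\ta|^2$, so that $E(0)=0$. By \eqref{eq:EL} and \eqref{eq:apriori},
\begin{equation}\label{eq:eE}
\tfrac12\|e\|^2=Q(v)-\ta\cdot(\bh,v)+\tfrac12|\ta|^2\le E+\mu^2(\kappa+\ta\cdot\bth)=E+O(\mu).
\end{equation}
We also have $\dot\ta\cdot(\ba-\ta)=(\dot{\tilde u},e)+\mu^2\dot\ta\cdot\bth$. Equations \eqref{eq:moments} and \eqref{eq:res} then give
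\[
\dot E=-\cE_\lambda(v,v)+\cE_\lambda(v,\tilde u)-(\dot{\tilde u},e)+\varrho=-\cE_\lambda(e,e)-\langle r,e\rangle+\varrho,
\]
where $\varrho=\mu(\kappa+\ta\cdot\bth)-\mu^2\dot\ta\cdot\bth$. By \eqref{eq:apriori}, $\int_0^1|\varrho|\,dt=O(\mu^{1/2})$. Young's inequality gives
\[
2\cE_\lambda(e,e)\ge\|\nabla e\|^2-K^2\|e\|^2,\qquad2|\langle r,e\rangle|\le\|r\|_{-1}^2+\|e\|^2+\|\nabla e\|^2 .
\]
Therefore $2\dot E\le(1+K^2)\|e\|^2+\|r\|^2_{-1}+2\varrho$. With \eqref{eq:eE}, Gronwall's inequality yields
\[
\max(\|e\|^2,2|E|)\le \exp(1+K^2)\,\Delta^2+O(\mu^{1/2}).
\]
The same computation applies to $\frac12\|u-\tilde u\|^2$, without the terms in $\mu$. For small $\mu$ we conclude that
\[
\|v-\tilde u\|+\|u-\tilde u\|\le C\Delta,\qquad|E|\le C\Delta^2 .
\]

\emph{The internal variables.} Write $\bal^*=(\ba^*,s^*)$. Bessel's inequality gives $|\ba^*|\le\|u\|\le C$ and $|\ba-\ba^*|+|\ba-\ta|\le C\Delta+O(\mu)$. Since $s-\frac12|\ba|^2=E-\frac12|\ba-\ta|^2$, it follows that $|\bal-\bal^*|\le C\Delta$ for small $\mu$.

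\emph{The density decoded from measurements.} Let $\hat u=1+\ba^*\cdot\bh$ be the orthogonal projection of $u$ onto the span of $1$ and the observables. Then
\[
Q(u)-s^*=\tfrac12\|u-\hat u\|^2\le\tfrac12\|u-\tilde u\|^2\le C\Delta^2.
\]
Use $u$ as a competitor in \eqref{eq:f} at $\bal^*$. Since $\cF_\lambda(u)-\cF_\lambda(v^*)\le\cF_\lambda(u)+C_1=O(1)$,
\[
|\ba^*-(\bh,v^*)|+(Q(v^*)-s^*)_+\le C\Delta^2+O(\mu).
\]
Hence
\[
\tfrac12\|v^*-\hat u\|^2=Q(v^*)-s^*+\ba^*\cdot\big(\ba^*-(\bh,v^*)\big)\le C\Delta^2+O(\mu),
\]
and $\|v^*-u\|\le C\Delta$ for small $\mu$.

\emph{The free energy.} For $y\ge0$ we have $0\le y\log(y+\Delta)-y\log y\le\Delta$. The derivative of $y\log(y+\Delta)$ has modulus at most $1+\log(1/\Delta)+y$. Also $\sd(W_\lambda)\le\sigma_F$. Thus any $v'\in\mathcal D$ with $\|v'-u\|\le C\Delta$ satisfies
\begin{equation}\label{eq:Fcont}
|\cF_\lambda(v')-\cF_\lambda(u)|\le C\big(\sigma_F+\log(1/\Delta)\big)\Delta .
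\end{equation}
Since $f\ge\cF_\lambda(v)$, this gives the required lower bound on $f$.

For the upper bound, \eqref{eq:apriori} shows that the last term of \eqref{eq:split} has time integral $O(\mu)$. This term vanishes at time zero. For every $t$ there is therefore $t'\in[(t-\mu^{1/2})_+,t]$ at which it is $O(\mu^{1/2})$. Since $\dot f\le R|\partial_\lambda f|=O(1)$,
\[
f|_t\le f|_{t'}+O(\mu^{1/2})\le\cF_{\lambda(t)}(v(t'))+O(\mu^{1/2}).
\]
Finally, $\|v(t')-u(t)\|\le C\Delta+|\ta(t')-\ta(t)|\le C\Delta+N\mu^{1/4}$. So \eqref{eq:Fcont} applies to $v(t')$ for small $\mu$. \qed

\section{Construction of the observables}\label{app:C}

We prove Proposition~\ref{prop:width}. The tools are the alternating direction expansion \cite{wachspress}, geometrically spaced poles as in \cite{newman}, and the thresholding of summable expansions as in \cite{cohen}. A Neumann series combined with low-rank approximation of each term also appears in \cite{jarlebring}.

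\subsection{An equation for the flux}

Let $A\ge0$ be the self-adjoint operator of the form $\|\nabla g\|^2$, and define $\nabla^*$ by $\langle\nabla^*J,g\rangle=(J,\nabla g)$. Put $Z=A+\omega$, where $\omega\ge1$ will depend only on $K$, $\gamma_0$ and $\gamma$. In this appendix, norms of time-dependent functions include an $L^2$ norm over $(0,1)$. We write $\|\cdot\|_0=\|\cdot\|$ and $[w]=(\|w\|\,\|w\|_1)^{1/2}$. The Cauchy--Schwarz inequality in time gives
\begin{equation}\label{eq:mult}
\|c_{\lambda(\cdot)}w\|\le\sup_\lambda\|c_\lambda\|_\times\,[w].
\end{equation}

Each symbol $\Gamma(\zeta,z)$ below is bounded and analytic in $\operatorname{Re}\zeta\ge0$. It defines a causal operator $\Gamma(\partial_t,Z)$ on functions extended by zero. We have $\|Z^{-1/2}\nabla^*J\|\le\|J\|$, $\|\nabla^*J\|_{-1}\le\|J\|$ and $\|g\|_1\le\|Z^{1/2}g\|$. Plancherel's theorem and the spectral theorem therefore give
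\begin{equation}\label{eq:symbol}
\|\Gamma(\partial_t,Z)\nabla^*J\|_k\le\sup_{\zeta\in i\mathbb R,\ z\ge\omega}z^{(k+1)/2}|\Gamma(\zeta,z)|\;\|J\|,\qquad k=-1,0,1 .
\end{equation}

Set $w=e^{-\omega t}(u-1)$ and $J=e^{-\omega t}b_\lambda u$, so that $\|J\|\le Ke^{K^2/4}$. With $\cG=(\partial_t+Z)^{-1}\nabla^*$, Eq.~\eqref{eq:FP} becomes
\begin{equation}\label{eq:flux}
w=\cG J,\qquad J=e^{-\omega t}b_\lambda+b_\lambda\cG J .
\end{equation}

\subsection{Separation of time and space}

Let $\omega_1,\omega_2,\dots$ be the sequence $\omega\cdot(1;\ 1,2;\ 1,2,4;\ \dots)$, whose $k$th round is $\omega,2\omega,\dots,2^{k-1}\omega$. Its first $i$ terms contain $k_i\ge\sqrt{2i}-2$ complete rounds. Define, for $i\ge0$,
\[
B_i(z)=\prod_{j=1}^i\frac{z-\omega_j}{z+\omega_j},\qquad\varphi_i(\zeta)=\frac{\omega_{i+1}B_i(\zeta)}{\zeta+\omega_{i+1}},\qquad\chi_i(z)=\frac{2B_i(z)}{z+\omega_{i+1}} .
\]
Both $B_i$ and $\varphi_i$ have modulus at most one on the right half-plane. If $2^l\omega\le z<2^{l+1}\omega$, the value $2^l\omega$ occurs at least $(k_i-l)_+$ times in $B_i$. Each occurrence contributes a factor of modulus at most $1/3$. Hence
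\begin{equation}\label{eq:B}
|B_i(z)|\le\min(1,2^{-k_i}z/\omega),\qquad z\ge\omega .
\end{equation}
The identity $1-\frac{(\zeta-a)(z-a)}{(\zeta+a)(z+a)}=\frac{2a(\zeta+z)}{(\zeta+a)(z+a)}$ gives the telescoping sum
\begin{equation}\label{eq:ADI}
\sum_{i=0}^{j-1}\varphi_i(\zeta)\chi_i(z)=\frac{1-B_j(\zeta)B_j(z)}{\zeta+z}.
\end{equation}

Let $\cG_i=\varphi_i(\partial_t)\chi_i(Z)\nabla^*$. From \eqref{eq:symbol}, \eqref{eq:B} and $\min(1,y)\le\sqrt y$, we get $\|\cG_iJ'\|_1\le2\|J'\|$ and $\|\cG_iJ'\|\le2(\omega2^{k_i})^{-1/2}\|J'\|$ for every flux $J'$. Thus
\begin{equation}\label{eq:Gi}
[\cG_iJ']\le2(\omega2^{k_i})^{-1/4}\|J'\| .
\end{equation}
Since $|\zeta+z|\ge z$, the remainder $\cG-\sum_{i<j}\cG_i$ obeys the same bound with $k_j$ in place of $k_i$.

\subsection{A small space containing all fluxes}

Put $c^0_\lambda=b^0_\lambda$ and $c^l_\lambda=b^l_\lambda-b^{l-1}_\lambda$. Then $b_\lambda=\sum_lc^l_\lambda$ and $\|c^l_\lambda\|_\times\le3K2^{-l}$. The fields $c^l_\lambda$ lie in a fixed space $\mathcal C_l$ of dimension at most $d_l=2K2^{\gamma_0l}$. By \eqref{eq:mult} and \eqref{eq:Gi}, we have in operator norm
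\[
b_\lambda\cG=\sum_{l,i\ge0}T_{li},\qquad T_{li}=c^l_\lambda\cG_i,\qquad\|T_{li}\|\le\tau_{li}:=6K2^{-l}(\omega2^{k_i})^{-1/4}.
\]
Choose $\gamma_1>\gamma_0$ and $\vartheta\in(0,1)$ with $\gamma_2:=\gamma_1/(1-\vartheta)<\gamma$. The two series below converge, and each is proportional to a negative power of $\omega$. We fix $\omega$ so large that
\begin{equation}\label{eq:omega}
\sum_{l,i}\tau_{li}^\vartheta\le\tfrac12,\qquad\sum_{l,i}d_l\tau_{li}^{\gamma_1}\le\tfrac12 .
\end{equation}
This choice is why no smallness of the load is needed.

It follows that $\sum\tau_{li}\le\frac12$. So \eqref{eq:flux} is solved by the absolutely convergent series $J=\sum_IJ_I$. The index runs over all words $I=(l_0;l_1,i_1;\dots;l_n,i_n)$ with $n\ge0$, and
\[
J_I=T_{l_ni_n}\cdots T_{l_1i_1}\big(e^{-\omega t}c^{l_0}_\lambda\big),\qquad\|J_I\|\le\tau_I:=3K2^{-l_0}\prod_{j=1}^n\tau_{l_ji_j}.
\]
Each $\varphi_i(\partial_t)$ is a scalar convolution in time. Therefore $J_I(t)$ belongs to
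\[
\mathcal J_I=\operatorname{span}\big\{c_n\chi_{i_n}(Z)\nabla^*\cdots c_1\chi_{i_1}(Z)\nabla^*c_0:\ c_j\in\mathcal C_{l_j}\big\}.
\]
This space is independent of $t$ and of the protocol. Its dimension is at most $d_I=\prod_{j=0}^nd_{l_j}$. Summing geometric series in $n$, we obtain from \eqref{eq:omega} that $\sum_I\tau_I^\vartheta\le C$ and $\sum_Id_I\tau_I^{\gamma_1}\le C$.

Given $\delta\in(0,1)$, keep the words with $\tau_I\ge\tau_*:=\delta^{1/(1-\vartheta)}$. Let $\tilde J$ be the sum of their terms and $\mathcal J$ the sum of their spaces. Then
\begin{equation}\label{eq:threshold}
\|J-\tilde J\|\le\tau_*^{1-\vartheta}\sum_I\tau_I^\vartheta\le C\delta,\qquad\dim\mathcal J\le\tau_*^{-\gamma_1}\sum_Id_I\tau_I^{\gamma_1}\le C\delta^{-\gamma_2}.
\end{equation}

\subsection{The trial curve}

We first smooth the flux in time. For $t<0$ set $\lambda=0$ and $w=0$, and let $\bar u=e^{-\omega t_+}+w$. Then $J=b_\lambda\bar u$ for all $t\le1$, and $[\bar u]\le C$. For imaginary $\zeta$ and $\tau>0$,
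\[
|1-e^{-\zeta\tau}|\le(2|\zeta|\tau)^{1/2},\qquad|\zeta+z|\ge(2|\zeta|z)^{1/2}.
\]
So \eqref{eq:symbol} gives $\|w-w(\cdot-\tau)\|\le\tau^{1/2}\|J\|$. By (A2),
\[
\|J-J(\cdot-\tau)\|\le K(R\tau)^{1/2}[\bar u]+K\|\bar u-\bar u(\cdot-\tau)\|\le C(R\tau)^{1/2}.
\]
Let $\nu=R\delta^{-2}$, and let $S_\nu=\nu/(\partial_t+\nu)$ be convolution with $\nu e^{-\nu t}$ on $t>0$. Averaging the last estimate against this kernel, and using \eqref{eq:threshold}, gives $\|S_\nu\tilde J-J\|\le C\delta$.

Take the least $j$ with $2^{k_j}\ge\nu/\delta$, so that $j\le C\log^2(2R/\delta)$. Define
\[
\tilde w=\Gamma(\partial_t,Z)\nabla^*S_\nu\tilde J,\qquad\Gamma(\zeta,z)=\sum_{i<j}\varphi_i(\zeta)\chi_i(z)+\frac{B_j(\zeta)B_j(z)}z .
\]
The last term treats the fastest modes quasi-statically. The values of $\tilde w$ lie in
\[
\mathcal S=\sum_{i<j}\chi_i(Z)\nabla^*\mathcal J+B_j(Z)Z^{-1}\nabla^*\mathcal J\subset H^1,\qquad\dim\mathcal S\le(j+1)\dim\mathcal J\le C\delta^{-\gamma}\log^2(2R).
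\]
Elements of $\mathcal S$ have zero mean, because $Z1=\omega$ and $\nabla1=0$. Since $|\Gamma|\le3/z$, we have $\tilde w(0)=0$ and $\|\partial_t\tilde w\|\le3\nu\|\tilde J\|\le C\nu$.

By \eqref{eq:ADI}, $(\zeta+z)\Gamma=1+\zeta B_j(\zeta)B_j(z)/z$. Hence
\[
(\partial_t+Z)(\tilde w-w)=\nabla^*(S_\nu\tilde J-J)+\Xi(\partial_t,Z)\nabla^*\tilde J,\qquad\Xi=\frac{\nu\zeta}{\zeta+\nu}\,\frac{B_j(\zeta)B_j(z)}z .
\]
By \eqref{eq:B}, $|\Xi|\le\nu2^{-k_j}\le\delta$. Two applications of \eqref{eq:symbol} give
\[
\|(\partial_t+Z)(\tilde w-w)\|_{-1}+\|\tilde w-w\|\le C\delta .
\]
The curve $\tilde u=1+e^{\omega t}\tilde w$ has $r=e^{\omega t}(\partial_t+Z-\nabla^*b_\lambda)(\tilde w-w)$. Its residual is thus at most $C\delta$, and $\|\dot{\tilde u}\|\le C\nu$, for every protocol.

It remains to make the observables bounded and Lipschitz. The weight $e^{-U_0}$ is continuous and positive, so $C_c^\infty$ is dense in $H^1$. Approximating a basis of $\mathcal S$ and subtracting means, we obtain a linear map $P$ from $\mathcal S$ to bounded Lipschitz functions of zero mean, with $\|Pg-g\|_1\le(\delta/\nu)\|g\|$. Replacing $\tilde u$ by $1+P(\tilde u-1)$ changes the residual by at most $C\delta$. Let $\bh$ be an orthonormal basis of $P\mathcal S$, and take $\delta=\Delta/C$ and $N=C\nu$. \qed

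\section{Further details on the chain}

\subsection{Verification of the assumptions}\label{app:D1}

Here $C$ depends only on $k_1$, $k_2$, $F_c$ and $\Lambda$. Let $y_1,\dots,y_n$ be the elongations at $\lambda=0$, so that $y_n=\ell-x_{n-1}$. Write $V'=V'_0-F_c1_{\{y>y_c\}}$, where $V'_0$ is continuous and piecewise linear. Its slopes lie between $k_-=\min(k_1,k_2)$ and $k_+=\max(k_1,k_2)$. Then
\[
W'_\lambda=\Lambda V'(y_n+\Lambda\lambda),\qquad b_\lambda=\big(V'(y_n+\Lambda\lambda)-V'(y_n)\big)e_{n-1}.
\]
Assumption (A1) follows from the quadratic growth of $U_0$ and dominated convergence. Moreover, $|b_\lambda|\le k_+\Lambda+F_c$ and
\begin{equation}\label{eq:slab}
|b_\lambda-b_{\lambda'}|\le k_+\Lambda|\lambda-\lambda'|+F_c1_{\mathcal I}(x_{n-1}),
\end{equation}
where $\mathcal I$ is an interval of length $\Lambda|\lambda-\lambda'|$.

Let $\partial=\partial/\partial x_{n-1}$ and $G=V'_0(y_{n-1})-V'_0(y_n)$. Then $|\partial U_0-G|\le F_c$ and $\partial G\le2k_+$. For $g\in C_c^\infty$, integration by parts gives $\int g^2G\,\partial U_0\,d\pi=\int\partial(g^2G)\,d\pi$. Therefore
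\[
\|gG\|^2\le(2\|\partial g\|+F_c\|g\|)\|gG\|+2k_+\|g\|^2 ,
\]
and so $\|gG\|+\|g\,\partial U_0\|\le C\|g\|_1$. The fundamental theorem of calculus in $x_{n-1}$ now gives
\begin{equation}\label{eq:trace}
\|1_{\mathcal I}g\|^2\le|\mathcal I|\int\big|\partial(g^2e^{-U_0})\big|\,dx\le C|\mathcal I|\,\|g\|\,\|g\|_1 .
\end{equation}
These bounds extend to $H^1$ by density. Equations \eqref{eq:slab} and \eqref{eq:trace} prove (A2) with $K\le C$.

Taking $g=1$ gives $k_-\|y_{n-1}-y_n\|\le\|G\|\le C$. Under $\pi$ the elongations are exchangeable and sum to $\ell$. Hence
\[
\sd(y_i)=\|y_n-\ell/n\|\le\frac1n\sum_{j=1}^n\|y_n-y_j\|\le C,\qquad\sigma_F\le\Lambda\big(k_+\sd(y_n)+F_c\big)\le C .
\]

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:D2}

We use the antipodal argument for nonlinear widths \cite{devore}. Constants may now depend on the chain and on $m$.

The bound $x\cdot\nabla U_0\ge|x|^2/C-C$ and an integration by parts give $\||x|g\|\le C\|g\|_1$. By Rellich's theorem, $H^1$ embeds compactly in $L^2(\pi)$. So $A$ has an orthonormal basis of eigenfunctions in $H^1$, with eigenvalues of finite multiplicity. The function $W'_0=\Lambda V'(y_n)$ jumps across a hyperplane and is not in $H^1$. It is therefore not a finite sum of eigenfunctions. Choose eigenfunctions $\phi_0,\dots,\phi_m$ with distinct eigenvalues $\beta_k>0$ and $(W'_0,\phi_k)\ne0$.

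Distinct exponentials are linearly independent. Hence there is a space $X\subset C_c^\infty(0,1)$ of dimension $m+1$ on which the linear map
\[
(\mathsf L\lambda)_k=-\beta_k(W'_0,\phi_k)\int_0^1e^{-\beta_k(1-t)}\lambda(t)\,dt,\qquad k=0,\dots,m,
\]
is injective. Fix a Euclidean norm on $X$, and let $\lambda$ range over the sphere of small radius $\delta$. This sphere lies in $\cP_R$. By \eqref{eq:FP},
\begin{equation}\label{eq:modes}
\frac d{dt}(u,\phi_k)+\beta_k(u,\phi_k)=-\beta_k(W_\lambda,\phi_k)+\big(b_\lambda(u-1),\nabla\phi_k\big).
\end{equation}
By (A1), $W_\lambda=\lambda W'_0+o(\delta)$ in $L^2(\pi)$. By (A2), $\|b_\lambda\|_\times\le C\delta^{1/2}$. Equations \eqref{eq:mult}--\eqref{eq:flux} then give $\|u-1\|_{L^2(0,1;H^1)}\le C\delta^{1/2}$.

By \eqref{eq:slab}, $|b_\lambda|\le C\delta+F_c1_{\mathcal I}$, where $\mathcal I$ is an interval of length $C\delta$ centered at $\ell-y_c$. Using \eqref{eq:trace}, the $L^1(0,1)$ norm of the last term in \eqref{eq:modes} is at most
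\[
C\delta^{3/2}+C\delta\,\|1_{\mathcal I}\nabla\phi_k\|=o(\delta).
\]
Thus $(u^\lambda(1),\phi_k)=(\mathsf L\lambda)_k+o(\delta)$, uniformly on the sphere.

For a fixed small $\delta$, the quantity $\max_k|(u^\lambda(1)-u^{-\lambda}(1),\phi_k)|$ therefore has a positive lower bound on the sphere. Since $\|u\|\le e^{K^2/4}$, this remains true when the $\phi_k$ are replaced by sufficiently close bounded functions. So there is $\epsilon_m>0$, independent of the model, such that $\int|p^\lambda(x,1)-p^{-\lambda}(x,1)|\,dx\ge2\epsilon_m$ on the sphere.

By the Borsuk--Ulam theorem, a continuous map from an $m$-dimensional sphere to $\mathbb R^m$ takes the same value at some pair of antipodal points. Choose $\lambda$ with $\bal[\lambda]=\bal[-\lambda]$. Both protocols vanish at $t=1$, so the decoder returns the same density for both. Its error is at least $\epsilon_m$ for one of them. \qed

\end{document}
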